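\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Lieb--Thirring Inequalities and the Real Part]{Lieb--Thirring Inequalities and the Real Part of a Complex Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

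\begin{abstract}
We show that in every dimension $d\geq2$, the Lieb--Thirring bound in terms of the real part of a complex potential fails for every exponent $\ga<1$, contrary to a conjecture of Frank, Laptev, Lieb, and Seiringer. More generally, for bounds in terms of the distance from the potential to a sector of half-angle $\theta\leq\pi/2$, we prove that the critical exponent is $\pi/(2\pi-2\theta)$.
\end{abstract}

\maketitle

\section{Introduction}

Given a Schr\"odinger operator $H=-\Delta+V$ on $L^2(\R^d)$ with a complex potential $V$, put
\begin{equation}
S^\ga_\phi(H)=\sum_{\la\in\si_d(H),\ |\arg\la|\geq\phi}|\la|^\ga,\qquad \ga\geq0,\quad 0<\phi<\pi.
\end{equation}
Here $\si_d$ denotes the discrete spectrum, $\arg\la\in(-\pi,\pi]$, and eigenvalues are counted with algebraic multiplicity. For real $V$ the angle plays no role. In that case the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities state that
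\begin{equation}\label{LT}
S^\ga_\phi(H)\leq L_{\ga,d}\int_{\R^d}V_-^{\ga+d/2}\,dx,\qquad V_-=\max\{0,-V\},
\end{equation}
for $\ga\geq1/2$ if $d=1$, for $\ga>0$ if $d=2$, and for $\ga\geq0$ if $d\geq3$. See \cite{LT76} and the monograph \cite{FLW}.

In 2006, Frank, Laptev, Lieb, and Seiringer \cite{FLLS} discovered that in the left half-plane the imaginary part of $V$ can be ignored altogether. They proved
\begin{equation}\label{FLLS1}
\sum_{\la\in\si_d(H),\ \Re\la<0}|\Re\la|^\ga\leq C\int_{\R^d}(\Re V)_-^{\ga+d/2}\,dx
\end{equation}
for $\ga\geq1$, with $C=L_{\ga,d}$. As a consequence,
\begin{equation}\label{FLLS2}
S^\ga_\phi(H)\leq C\int_{\R^d}(\Re V)_-^{\ga+d/2}\,dx,\qquad \phi>\pi/2,
\end{equation}
with $C$ now depending on $\phi$ as well. They conjectured that these estimates, along with companion estimates involving $|V|$, remain true for every $\ga$ allowed in \eqref{LT}. Our aim is to decide this for \eqref{FLLS1} and \eqref{FLLS2} when $d\geq2$.

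We first review what is known for $\ga<1$. Each single term in \eqref{FLLS1} obeys the conjectured bound \cite[Theorem 2]{FLLS}. The proof for the sum uses convexity of $t\mapsto t^\ga$, and Bruneau and Ouhabaz \cite{BO08} showed with matrices that this step cannot be repaired abstractly. Perturbation determinants give eigenvalue sums in the range $\ga<1$ \cite{DHK09,FS17,Fr18}, but these bounds involve $|V|$. The counterexamples of \cite{Bo17,BC23,BS21,BPS25} to other conjectures concern eigenvalues in the right half-plane, which \eqref{FLLS1} does not see. Most recently, an early version of \cite{BP26} derived the counting bound
\begin{equation}\label{count}
\#\{\la\in\si_d(H):\Re\la<-\eps\}\leq C\eps^{-\ga}\int_{\R^d}(\Re V)_-^{\ga+d/2}\,dx
\end{equation}
from an abstract Birman--Schwinger inequality. The revised version gives counterexamples to the abstract inequality and leaves the case of Schr\"odinger operators as an open problem.

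Our main result (Theorem \ref{main}) is that for $d\geq2$, each of \eqref{FLLS1}, \eqref{FLLS2}, and \eqref{count} is false for every $\ga<1$, whatever the constant. So the range found in \cite{FLLS} is the exact one.

The exponent $1$ is the last member of a family of thresholds. For $0<\theta\leq\pi/2$, let
\begin{equation}
\Sigma_\theta=\{z\in\C:|\arg z|\leq\theta\}\cup\{0\},\qquad \ga_\theta=\frac{\pi}{2\pi-2\theta},
\end{equation}
and consider the inequality
\begin{equation}\label{sector}
S^\ga_\phi(H)\leq C\int_{\R^d}\dist\bigl(V(x),\Sigma_\theta\bigr)^{\ga+d/2}\,dx,\qquad \theta<\phi<\pi.
\end{equation}
For $\theta=\pi/2$ this is \eqref{FLLS2}. We prove that \eqref{sector} holds for $\ga>\ga_\theta$ in all dimensions (Theorem \ref{upper}) and fails for $\ga<\ga_\theta$ when $d\geq2$ (Theorem \ref{main}).

The upper bound adapts the method that Christiansen and Zinchenko \cite{CZ17} developed for eigenvalues in gaps of Jacobi matrices. There, an indefinite Birman--Schwinger operator is estimated in trace norm by positive operators, for which only diagonal entries matter. The perturbation is then truncated at a height comparable to the distance to the spectrum, a device going back to \cite{LT76}. In Section \ref{sec2}, we obtain such an estimate for a non-self-adjoint background. In Section \ref{sec3}, we combine it with truncation and count zeros of a determinant, as in \cite{BGK09,DHK09}. The number $\ga_\theta$ enters as the exponent in the Blaschke condition for $\C\setminus\Sigma_\theta$.

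Section \ref{sec4}, which is the main part of the paper, shows that this Blaschke condition is the true obstruction. We build an operator whose essential spectrum consists of about $\log N$ parallel half-lines that imitate $\Sigma_\theta$, and then prescribe $N$ eigenvalues by interpolation. The idea of producing many eigenvalues from a very flat analytic function is due to Pavlov \cite{Pa67}. We also make use of the known fact that a complex point interaction can turn every number off the essential spectrum into an eigenvalue (see, e.g., \cite{AFK02}).

\section{Schatten Norm Estimates}\label{sec2}

This section contains the resolvent estimate behind our upper bound. We write $\|\cdot\|_s$ for the Schatten norm and put $W^{1/2}=W|W|^{-1/2}$, with value $0$ where $W=0$. Operators are defined by their quadratic forms.

\begin{theorem}\label{schatten}
Let $0<\theta<\psi<\pi/2$ and $p,s>\max\{1,d/2\}$. There are constants $A,C>0$, depending only on $\theta,\psi,s,d$, with the following property. Suppose $U\in L^p(\R^d)$ satisfies $\dist(U,\Sigma_\theta)\leq t$ a.e.\ for some $t>0$, and let $W\in L^s(\R^d)$. If $|\arg z|\geq\psi$ and $|z|\geq At$, then $z$ is in the resolvent set of $H'=-\Delta+U$ and
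\begin{equation}\label{schatten1}
\bigl\|W^{1/2}(H'-z)^{-1}|W|^{1/2}\bigr\|_s^s\leq C|z|^{d/2-s}\int_{\R^d}|W|^s\,dx.
\end{equation}
\end{theorem}

\begin{proof}
By symmetry, assume $\psi\leq\arg z\leq\pi$. Then $-z$ and $\Sigma_\theta$ lie in the sector $\psi-\pi\leq\arg w\leq\theta$, whose opening is less than $\pi$. Hence there are $\alpha\in\R$ and $c>0$ such that $\Re(e^{i\alpha}w)\geq c|w|$ throughout this sector. With $A=2/c$, we get for $u\in H^1(\R^d)$,
\begin{equation}
\Re\Bigl(e^{i\alpha}\int|\nabla u|^2+(U-z)|u|^2\,dx\Bigr)\geq\frac c2\int|\nabla u|^2+|z||u|^2\,dx.
\end{equation}
By the Lax--Milgram lemma, $H'-z$ is invertible and $(H'-z)^{-1}=R^{1/2}MR^{1/2}$, where $R=(-\Delta+|z|)^{-1}$ and $\|M\|\leq2/c$. H\"older's inequality and the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si05} now bound the left side of \eqref{schatten1} by
\begin{equation}
(2/c)^s\bigl\||W|^{1/2}R^{1/2}\bigr\|_{2s}^{2s}\leq(2/c)^s\int|W|^s\,dx\int\frac{(2\pi)^{-d}\,d\xi}{(|\xi|^2+|z|)^s}.
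\end{equation}
The last integral is the diagonal value of the kernel of $R^s$ and equals $C|z|^{d/2-s}$.
\end{proof}

\section{Lieb--Thirring Bounds}\label{sec3}

We now prove \eqref{sector} above the critical exponent. For $\theta=\pi/2$ this is contained in \cite{FLLS}, so we take $\theta<\pi/2$.

\begin{theorem}\label{upper}
Let $d\geq1$, $0<\theta<\pi/2$, $\theta<\phi<\pi$, and $\ga>\ga_\theta$. Then \eqref{sector} holds for all $V\in L^{\ga+d/2}(\R^d)$, with a constant depending only on $d,\ga,\theta,\phi$.
\end{theorem}

\begin{proof}
Put $p=\ga+d/2$. Choose $\psi$ and $s$ such that
\[
\theta<\psi<\min\{\phi,\pi/2\},\qquad \ga_\psi+d/2<s<p.
\]
Let $P(x)$ be the point of $\Sigma_\theta$ closest to $V(x)$ and let $D=|V-P|$. For $t>0$, define $W=(1-t/D)_+(V-P)$ and $U=V-W$. Then $\dist(U,\Sigma_\theta)\leq t$ and $I:=\int|W|^s=\int(D-t)_+^s$ is finite.

Let $Q(z)$ be the operator in \eqref{schatten1} and set $t_0=At/\sin\psi$. The function $z(\zeta)=-t_0-\zeta^{1/\ga_\psi}$ maps the half-plane $\Re\zeta>0$ conformally onto the complement of $\Sigma_\psi-t_0$. Theorem \ref{schatten} applies on the closure of this set, and there $|z(\zeta)|\geq c(t+|\zeta|^{1/\ga_\psi})$. Consider the regularized determinant
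\[
f(\zeta)={\det}_{\lceil s\rceil}\bigl(1+Q(z(\zeta))\bigr).
\]
Its zeros $\zeta_j$ correspond to the eigenvalues of $H$ outside $\Sigma_\psi-t_0$, and their orders are the algebraic multiplicities \cite{GLMZ05}. We have $\log|f|\leq C\|Q\|_s^s$, and also $\bigl|\log|f|\bigr|\leq C\|Q\|_s^s$ when $\|Q\|\leq1/2$ (see \cite[Chapter 9]{Si05} and \cite[Section 3]{Fr18}). So with $b=(s-d/2)/\ga_\psi>1$,
\begin{equation}\label{fbound}
\log|f(\zeta)|\leq CI\,(t^{\ga_\psi}+|\zeta|)^{-b},\qquad \lim_{x\to+\infty}x\log|f(x)|=0.
\end{equation}
In particular, $f$ is bounded, and the Poisson--Jensen inequality reads
\[
\log|f(x)|+\sum_j\log\Bigl|\frac{x+\bar\zeta_j}{x-\zeta_j}\Bigr|\leq\frac1\pi\int_\R\frac{x\log^+|f(iy)|}{x^2+y^2}\,dy,\qquad x>0.
\]
Multiply by $x$ and let $x\to\infty$. Fatou's lemma and \eqref{fbound} give
\begin{equation}\label{blaschke}
\sum_j\Re\zeta_j\leq CI\,t^{\ga_\psi+d/2-s}.
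\end{equation}

Let $n(r)$ be the number of eigenvalues with $|\arg\la|\geq\phi$ and $|\la|\geq r$. If $A'$ is a large enough constant, each eigenvalue counted by $n(A't)$ satisfies $|\arg(\la+t_0)|\geq(\phi+\psi)/2$ and $|\la+t_0|\geq t$. It therefore contributes at least $ct^{\ga_\psi}$ to \eqref{blaschke}, and so
\[
n(A't)\leq Ct^{d/2-s}\int(D-t)_+^s\,dx.
\]
Since $s<p$, we conclude that
\[
S_\phi^\ga(H)=\ga\int_0^\infty r^{\ga-1}n(r)\,dr\leq C\iint t^{p-s-1}(D-t)_+^s\,dt\,dx=C'\int D^p\,dx.\qedhere
\]
\end{proof}

\begin{remark}
(a) For $\ga\geq1$, the theorem also follows from \cite[Lemma 1]{FLLS} with $\alpha=\pm\cot\theta$. The new range is $\ga_\theta<\ga<1$.

(b) Apart from growth estimates, the proof uses only that $f$ is analytic outside a sector. To show that nothing is lost, one has to find potentials whose determinants have almost as many zeros as such a function can have. This is the task of the next section.
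\end{remark}

\section{Counterexamples}\label{sec4}

Large positive values of $V$ do not contribute to the right side of \eqref{sector}. We may therefore work first on a domain with Dirichlet boundary conditions and return to $\R^d$ at the end.

The domain consists of two mirror-image halves joined by a thin tube. A potential in the tube imitates, to high order, the point interaction
\[
(y,y')(0+)=(iy,-iy')(0-).
\]
With this interaction, $z$ is an eigenvalue exactly when the Weyl functions of the two halves agree at $z$. By symmetry, the eigenvalue equation is then almost satisfied for all small $z$. A tiny perturbation of one half will make it exact at $N$ given points.

\subsection{A domain with many cones}

Fix $d\geq2$, $0<\theta\leq\pi/2$, and $0<\ga_1<\ga_\theta$. Choose $a\in(1,2]$ so close to $1$ that
\[
\ga_2:=\frac{\pi}{2\pi-2\arcsin(a^{-1}\sin\theta)}>\ga_1.
\]
Constants $c,C>0$ may depend on these data, but not on the large integer $N$. Put
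\begin{equation}
\eps=N^{-1/\ga_1},\qquad X=\eps N^{1/\ga_2},\qquad \de=\eps N^{-2},\qquad h=(\log N)^{-2}.
\end{equation}
Thus $X$ is a negative power of $N$, while $e^{-c/h}$ is smaller than any power of $\de$. The eigenvalues to be prescribed are
\[
z_m=-(2+m/N)\eps,\qquad m=1,\dots,N.
\]

Let $\omega_1=0$ and let $\omega_2,\dots,\omega_\ell$ be those numbers $a^{-n}Xe^{\pm i\theta}$, $n=0,1,\dots$, that have modulus at least $\eps$. Then $\omega_j\in\Sigma_\theta$ and $\ell\leq C\log N$. Define the half-lines $\Lambda_j=\omega_j+[0,\infty)$, the roots $k_j(z)=(\omega_j-z)^{1/2}$ with positive real part, and the set
\begin{equation}
\cD=\{z\in\C:|z|<X,\ \dist(z,\Lambda_j)>\de\text{ for all }j\}.
\end{equation}
Let $\mathcal A$ be the space of functions continuous on $\overline\cD$ and analytic in $\cD$, with the supremum norm.

Next we describe the domain. Write $x=(x_1,x')$ and use polar coordinates $x=o+r\xi$ about the point $o=(2,0)$. Let $B=\{r<1,\ x_1>2\}$ be a half-ball and let $\Gamma_0=\{x_1=2,\ |x'|<h\}$. On the curved part of $\partial B$, choose geodesic caps $\Gamma_1,\dots,\Gamma_\ell$ of radius $h$. Their centers should be at least $3h$ apart and within angle $\pi/4$ of the positive $x_1$-direction, which is possible since $\ell h\to0$. The $j$th cone is $\{r\geq1,\ o+\xi\in\Gamma_j\}$. Let $\Omega$ be the union of
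\begin{itemize}
\item the tube $\{|x_1|\leq2,\ |x'|<h\}$,
\item the half-ball $B$ and the $\ell$ cones,
\item the images of $B$ and the cones under $x_1\mapsto-x_1$.
\end{itemize}
This is an open set with locally Lipschitz boundary.

For $0\leq j\leq\ell$, let $Y_{j,n}$, $n\geq1$, be real orthonormal Dirichlet eigenfunctions of $\Gamma_j$ with eigenvalues $e_{j,1}<e_{j,2}\leq\cdots$, and take $Y_{j,1}>0$. After dilation by $1/h$, each $\Gamma_j$ converges to the unit ball of $\R^{d-1}$. Hence $e_{j,1}$ and $e_{j,2}-e_{j,1}$ are comparable to $h^{-2}$, and $Y_{j,1}\geq c$ within distance $h/2$ of the center of $\Gamma_j$. Define $\mu>0$ and $\si_n\geq0$ by
\[
\mu=e_{1,1}+\tfrac14(d-1)(d-3),\qquad \si_n(\si_n+1)=e_{1,n}-e_{1,1}.
\]
Then $\si_1=0$ and $\si_n\geq c/h$ for $n\geq2$.

Finally, we define the potential. Fix $M$, independent of $N$, such that $X^M\leq\de^4$, and let $q$ be the function provided by Lemma \ref{hub} below. Let $\be=(\be_1,\dots,\be_\ell)$ be bounded functions on $[1,\infty)$ that vanish on $[1,2)$, and write $\|\be\|=\max_j\|\be_j\|_\infty$. Set
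\begin{equation}
V_\be=\begin{cases}
q(x_1)-e_{0,1}&\text{in the tube},\\
0&\text{in }B,\\
\omega_j-\mu r^{-2}+\be_j(r)&\text{in the $j$th cone}.
\end{cases}
\end{equation}
On the reflected half-ball and cones, we take the reflected potential with all $\be_j$ replaced by $0$.

\begin{theorem}\label{domain}
For all large $N$, there exists $\be$ with $\|\be\|\leq\de^3$ such that $z_1,\dots,z_N$ are eigenvalues of $-\Delta+V_\be$ on $\Omega$ with Dirichlet boundary conditions.
\end{theorem}

\begin{proof}
Let $z\in\overline\cD$ and $\|\be\|<3\de^3$. Note that $|k_j|\leq\sqrt{2X}$ and $\dist(-k_j^2,[0,\infty))\geq\de$. All quantities constructed below are analytic in $(z,\be)$, and all estimates are uniform in $z$, $\be$, $j$, and $n$.

\smallskip
\emph{Step 1: The cones.}
The function $r^{-(d-1)/2}w(r)Y_{j,n}$ solves $(-\Delta+V_\be)u=zu$ in the $j$th cone if and only if
\begin{equation}\label{radial}
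-w''+\bigl(\si_n(\si_n+1)r^{-2}+k_j^2+\be_j\bigr)w=0.
\end{equation}
For $\be_j=0$, the square integrable solution with $w(1)=1$ is $w=r^{1/2}K_\nu(k_jr)/K_\nu(k_j)$, where $\nu=\si_n+1/2$. For $n=1$ it equals $e^{-k_j(r-1)}$.

The Bessel function $K_\nu$ has no zeros in the closed right half-plane, and by Nicholson's formula its modulus on the imaginary axis increases with $|\nu|$ \cite[\S15.7, \S13.73]{Wa44}. The ratio $K_{\nu-1}/K_\nu$ is bounded near $0$ and $\infty$, so the maximum principle gives $|K_{\nu-1}/K_\nu|\leq1$ in the right half-plane. Thus
\begin{equation}\label{logder}
\Bigl|\frac{w'(r)}{w(r)}+\frac{\si_n}r\Bigr|=\Bigl|k_j\frac{K_{\nu-1}(k_jr)}{K_\nu(k_jr)}\Bigr|\leq\sqrt{2X}.
\end{equation}
In particular, $|w(2)|\leq C2^{-\si_n}$. Multiplying \eqref{radial} by $\bar w$ and integrating over $(2,\infty)$, we find
\begin{equation}\label{tail}
\int_2^\infty|w|^2\,dr\leq\de^{-1}|w(2)w'(2)|\leq C\de^{-1}(1+\si_n)4^{-\si_n}.
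\end{equation}

For general $\be$, the normalized solution is $w^\be=w-(A_n+k_j^2+\be_j)^{-1}\be_jw$. Here $A_n\geq0$ is the operator $-\partial_r^2+\si_n(\si_n+1)r^{-2}$ on $(1,\infty)$ with a Dirichlet condition, and the inverse has norm at most $2/\de$. Put $m_{j,n}=-w'(1)$ and $m_{j,n}^\be=-(w^\be)'(1)$. Integrating the derivative of the Wronskian gives $m_{j,n}^\be-m_{j,n}=\int\be_jww^\be\,dr$. So by \eqref{logder} and \eqref{tail},
\begin{equation}\label{mbeta}
|m_{j,n}-\si_n|\leq\sqrt{2X},\qquad
m_{j,n}^\be-m_{j,n}=\begin{cases}\hat\be_j(z)+O(\de^4),&n=1,\\ O(\de^4),&n\geq2,\end{cases}
\end{equation}
where
\[
\hat\be_j(z)=\int_2^\infty\be_j(r)e^{-2k_j(z)(r-1)}\,dr=O(\de^2).
\]

\smallskip
\emph{Step 2: The tube.}
For $y(x_1)Y_{0,n}(x')$, the equation becomes $-y''+(q+\kappa_n^2)y=0$ with $\kappa_n^2=e_{0,n}-e_{0,1}-z$. For $n=1$, Lemma \ref{hub} shows that the transfer matrix from $-2$ to $2$ is
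\begin{equation}\label{T}
T(z)=\diag(\iota,-\iota)+O(\de^4),\qquad\iota\in\{i,-i\}.
\end{equation}
For $n\geq2$, we have $\Re\kappa_n\geq c/h$, and the problem with prescribed values $y(\pm2)=y_\pm$ is coercive. Since $q$ is supported in $[-1,1]$, the function $y_+e^{-\kappa_n(2-x_1)}+y_-e^{-\kappa_n(2+x_1)}$ satisfies the equation and the boundary conditions up to errors $O(e^{-\Re\kappa_n})(|y_+|+|y_-|)$. Correcting these errors costs only a power of $|\kappa_n|$ in the $H^2$ norm. Hence
\begin{equation}\label{En}
\binom{y'(2)}{-y'(-2)}=(\kappa_n+E_n)\binom{y_+}{y_-}
\end{equation}
with $2\times2$ matrices $E_n=O(\de^4)$.

\smallskip
\emph{Step 3: The half-ball.}
For $u\in H^1(B)$, write $u_{j,n}=\int_{\Gamma_j}uY_{j,n}$. Define the symmetric bilinear form
\begin{align*}
\fa_z(u,v)={}&\int_B(\nabla u\cdot\nabla v-zuv)\,dx+\sum_{n\geq2}\kappa_nu_{0,n}v_{0,n}\\
&+\sum_{j=1}^\ell\sum_{n\geq1}\Bigl(\frac{d-1}2+m_{j,n}\Bigr)u_{j,n}v_{j,n}.
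\end{align*}
Let $\fa$ be the form obtained by setting $z=0$ in the first two terms and replacing $m_{j,n}$ by $\si_n$. Let $\cV$ consist of those $u\in H^1(B)$ that vanish on $\partial B\setminus\bigcup_j\Gamma_j$ and have $\|u\|_\cV^2:=\fa(u,\bar u)<\infty$. These functions vanish on a fixed part of $\partial B$, so the Poincar\'e and trace inequalities give
\begin{equation}\label{trace}
\|u\|_{H^1(B)}+\|u\|_{L^2(\partial B)}\leq C\|u\|_\cV.
\end{equation}
Thus $\cV$ is a Hilbert space, and by \eqref{mbeta} the form $\fa_z-\fa$ has norm $O(\sqrt X)$ on $\cV$. Hence there are unique $\varphi_z,\varphi\in\cV$ with
\begin{equation}\label{phi}
\fa_z(\varphi_z,v)=\fa(\varphi,v)=v_{0,1}\quad\text{for all }v\in\cV,
\end{equation}
and they satisfy $\|\varphi\|_\cV\leq C$ and $\|\varphi_z-\varphi\|_\cV\leq C\sqrt X$. Put $c_j(z)=(\varphi_z)_{j,1}$ and $c_j^*=\varphi_{j,1}$. By Lemma \ref{coupling} below,
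\begin{equation}\label{cj}
|c_j^*|\geq h^C,\qquad |c_j(z)-c_j^*|\leq C\sqrt X,\qquad j=1,\dots,\ell.
\end{equation}

\smallskip
\emph{Step 4: Matching.}
We identify a function on the two half-balls with a pair $u=(u^+,u^-)\in\cV\oplus\cV$ by reflecting the left component. Define
\begin{align*}
\mathfrak A(u,v)={}&\fa_z(u^+,v^+)+\fa_z(u^-,v^-)+\sum_{j,n\geq1}(m_{j,n}^\be-m_{j,n})u_{j,n}^+v_{j,n}^+\\
&+\sum_{n\geq2}(v_{0,n}^+,v_{0,n}^-)E_n\binom{u_{0,n}^+}{u_{0,n}^-}.
\end{align*}
By \eqref{mbeta}, \eqref{En}, and \eqref{trace}, this is $\fa_z\oplus\fa_z$ plus the form $\sum_j\hat\be_ju_{j,1}^+v_{j,1}^+$ of norm $O(\de^2)$ plus a form of norm $O(\de^4)$. So for each $s=(s_+,s_-)\in\C^2$, there is a unique $u$ with
\begin{equation}\label{source}
\mathfrak A(u,v)=s_+v_{0,1}^++s_-v_{0,1}^-\quad\text{for all }v\in\cV\oplus\cV.
\end{equation}
Define the matrix $\cN$ by $(\cN s)_\pm=u_{0,1}^\pm$. The Neumann series and the symmetry of $\fa_z$ yield
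\begin{equation}\label{N}
\cN=\diag\Bigl(c_0(z)-\sum_{j=1}^\ell c_j(z)^2\hat\be_j(z),\ c_0(z)\Bigr)+O(\de^4).
\end{equation}

We claim that $z$ is an eigenvalue if the linear system
\begin{equation}\label{system}
\binom{(\cN s)_+}{-s_+}-T(z)\binom{(\cN s)_-}{s_-}=0
\end{equation}
has a solution $s\neq0$. Indeed, in that case $-y''+qy=zy$ has a solution $y\neq0$ with $y(\pm2)=u_{0,1}^\pm$ and $\mp y'(\pm2)=s_\pm$. Extend $u$ to the cones and the tube mode by mode, using $y$ for the lowest mode of the tube and the solutions from Steps 1 and 2 for all other modes. By Green's identity, the squared $H^1$ norm of the $n$th mode is at most an $N$-dependent constant times $1+\si_n$, respectively $1+|\kappa_n|$, times the squared size of its boundary data. The extension therefore lies in $H_0^1(\Omega)$. For $v\in C_c^\infty(\Omega)$, integration by parts in the cones and the tube gives
\[
\int_\Omega\bigl(\nabla u\cdot\nabla v+(V_\be-z)uv\bigr)\,dx=\mathfrak A(u,v)+y'(2)v_{0,1}^+-y'(-2)v_{0,1}^-.
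\]
This vanishes by \eqref{source}, and the claim follows.

By \eqref{T} and \eqref{N}, the matrix of the system \eqref{system} is
\[
\begin{pmatrix}c_0-\sum_{j\geq1}c_j^2\hat\be_j&-\iota c_0\\-1&\iota\end{pmatrix}+O(\de^4).
\]
The terms involving $c_0$ cancel in the leading part of its determinant. So $z$ is an eigenvalue whenever
\begin{equation}\label{eveq}
\sum_{j=1}^\ell c_j(z)^2\hat\be_j(z)=G_\be(z),
\end{equation}
where $\be\mapsto G_\be\in\mathcal A$ is analytic for $\|\be\|<3\de^3$ and $\|G_\be\|\leq C\de^4$.

\smallskip
\emph{Step 5: The choice of $\be$.}
By \eqref{cj}, the functions $f_j=(c_j/c_j^*)^2e^{-2k_j}$ satisfy $\|f_j-1\|\leq X^{1/3}$ for large $N$. Apply Lemma \ref{interp} below with $G=G_\be$ to obtain functions $p_j$, and set
\[
\Psi(\be)_j(r)=(c_j^*)^{-2}p_j(r-2),\qquad r\geq2.
\]
The map $\Psi$ is analytic on the ball $\|\be\|<3\de^3$, and $\|\Psi(\be)\|\leq Ch^{-C}\de^4\leq\de^3$. By Cauchy's estimate, its derivative has norm at most $1/2$ on the ball $\|\be\|\leq\de^3$. Hence $\Psi$ has a fixed point in that ball. For this $\be$,
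\[
c_j(z)^2\hat\be_j(z)=f_j(z)\int_0^\infty p_j(t)e^{-2k_j(z)t}\,dt,
\]
and so \eqref{eveq} holds at $z_1,\dots,z_N$.
\end{proof}

It remains to supply the three lemmas used above. For a bounded complex function $q$ on a compact interval, let $T_q(z)\in SL_2(\C)$ be the matrix that carries $(y,y')$ from the left to the right endpoint for solutions of $-y''+qy=zy$. The cancellation of errors in the first lemma is modeled on composite pulse sequences \cite{Le86}.

\begin{lemma}\label{hub}
Let $Z=\diag(i,-i)$. For every $M\geq1$, there is a bounded function $q$ on $[-2,2]$, supported in $[-1,1]$, with $T_q(z)=\pm Z+O(z^M)$ as $z\to0$.
\end{lemma}

\begin{proof}
At first we allow arbitrary intervals. Concatenating potentials multiplies transfer matrices, so the matrices $T_q(0)$ form a semigroup. For $q=-1$ on $[0,2\pi]$ we get the identity, and the derivative of $q\mapsto T_q(0)$ at this point is
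\[
\dot q\mapsto\int_0^{2\pi}\dot q(x)\begin{pmatrix}-\sin x\cos x&-\sin^2x\\\cos^2x&\sin x\cos x\end{pmatrix}dx.
\]
This maps onto the traceless matrices. So the semigroup contains a neighborhood of the identity, and it equals $SL_2(\C)$ because that group is connected. In particular, $Z$ is attained.

The reflected potential $q^\#$ has transfer matrix $ZT_q^{-1}Z^{-1}$, that is,
\begin{equation}\label{mirror}
T_{q^\#}Z=ZT_q^{-1}.
\end{equation}
Suppose that $T_q=\pm Z(1+z^nY+O(z^{n+1}))$ for some $n\geq1$. Then $Y$ is traceless. Given $g\in SL_2(\C)$, choose $q_g$ with $T_{q_g}(0)=g$. By \eqref{mirror}, the concatenation of $q_g$, $q$, $q_g^\#$ has a transfer matrix of the same form, with $Y$ replaced by $g^{-1}Yg$. Concatenating three such potentials, we obtain
\[
\pm Z\bigl(1+z^n(Y_1+Z^{-1}Y_2Z+Y_3)+O(z^{n+1})\bigr).
\]
Each of the three summands can be any conjugate of $Y$. Now $Y$ is conjugate to a matrix with zero diagonal, and the conjugates of that matrix by $\diag(e^{i\pi m/3},e^{-i\pi m/3})$, $m=0,1,2$, add up to zero. So the order $n$ can be raised by one, and by induction it can be made equal to $M$.

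Rescaling the interval to $[-1,1]$ rescales $z$ and conjugates $T_q$ by a diagonal matrix, which preserves the conclusion. By \eqref{mirror}, so does adding a unit interval with zero potential at both ends.
\end{proof}

\begin{lemma}\label{coupling}
The solution $\varphi$ of \eqref{phi} satisfies $|\varphi_{j,1}|\geq h^C$ for $j=1,\dots,\ell$ and large $N$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the union of $B$, the $\ell$ cones, and the half-infinite tube $\{x_1\leq2,\ |x'|<h\}$. Let $V'$ equal $0$, $-\mu r^{-2}$, and $-e_{0,1}$ on these parts, respectively. Expansion in the modes $Y_{j,n}$ shows that each part contributes a nonnegative amount to the Dirichlet form of $-\Delta+V'$. Hence the solution $\psi\in H_0^1(\Omega')$ of
\[
(-\Delta+V'+X)\psi=Y_{0,1}\,dS_{\Gamma_0}
\]
is unique and nonnegative. Here $dS_{\Gamma_0}$ is surface measure on $\Gamma_0$. As in Steps 3 and 4, $\psi$ is the mode by mode extension of the solution of \eqref{phi} for a form within $O(\sqrt X)$ of $\fa$. Thus $\psi_{j,1}=\varphi_{j,1}+O(\sqrt X)$, and it suffices to prove $\psi_{j,1}\geq h^C$.

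Since $V'\leq0$, we have $(-\Delta+X)\psi\geq Y_{0,1}\,dS_{\Gamma_0}$. Comparison with the Green potential in the ball $\{r<h/2\}\subset\Omega'$ gives $\psi\geq ch$ for $r\leq h/4$. Join the point $(2+h/8,0)$ to the center of $\Gamma_j$ by a Harnack chain of $O(\log(1/h))$ balls. All but a bounded number of them can be taken inside $B$, where $V'=0$. The others have radius $ch$, and $|V'|\leq Ch^{-2}$ on them. So Harnack's inequality holds on each ball with a uniform constant, and $\psi\geq h^C$ within distance $ch$ of the center of $\Gamma_j$. As $\psi Y_{j,1}\geq0$ on all of $\Gamma_j$, the lemma follows.
\end{proof}

The last lemma is where the exponent $\ga_\theta$ appears. Like \cite[Theorem 2.1]{CZ17}, it splits a function into Cauchy integrals over the separate pieces of the spectrum.

\begin{lemma}\label{interp}
Let $N$ be large and suppose $f_1,\dots,f_\ell\in\mathcal A$ satisfy $\|f_j-1\|\leq X^{1/3}$. There is a linear map taking $G\in\mathcal A$ to functions $p_1,\dots,p_\ell$ on $[0,\infty)$ such that $\|p_j\|_\infty\leq\|G\|$ and
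\begin{equation}\label{interp1}
\sum_{j=1}^\ell f_j(z_m)\int_0^\infty p_j(t)e^{-2k_j(z_m)t}\,dt=G(z_m),\qquad m=1,\dots,N.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the Green function of the simply connected domain $\mathcal O=\C\setminus\bigcup_j\Lambda_j$. We first show that
\begin{equation}\label{green}
g(z_m,\zeta)\leq C/N,\qquad \zeta\in\partial\cD.
\end{equation}
For each $j$, comparison with $\C\setminus\Lambda_j$ gives
\begin{equation}\label{slit}
g(z,\zeta)\leq\log\Bigl|\frac{k_j(z)+\overline{k_j(\zeta)}}{k_j(z)-k_j(\zeta)}\Bigr|\leq\frac{2\Re k_j(z)\Re k_j(\zeta)}{|k_j(z)-k_j(\zeta)|^2}.
\end{equation}
If $\dist(\zeta,\Lambda_j)=\de$, then $\Re k_j(\zeta)\leq\sqrt\de$, whereas $\Re k_j(z_m)\geq\sqrt\eps$. So $g(z_m,\zeta)\leq8\sqrt{\de/\eps}=8/N$.

Now let $|\zeta|=X$. By \eqref{slit} with $j=1$, we have $g(z,\zeta)\leq C$ for $|z|=X/2$. We use Tsuji's inequality \cite[Theorem III.67]{Ts59}: for $|z|<R/4$, the harmonic measure at $z$ of the circle of radius $R$, relative to $\mathcal O\cap\{|w|<R\}$, is at most
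\[
C\exp\Bigl(-\pi\int_{2|z|}^{R/2}\frac{dt}{t\vartheta(t)}\Bigr).
\]
Here $\vartheta(t)$ is the angle of the longest arc of $\mathcal O\cap\{|w|=t\}$. For $2\eps\leq t\leq X$, some conjugate pair of points $\omega_j$ has modulus in $[t/a,t]$. The corresponding half-lines meet the circle $|w|=t$ at points with $\Re w\geq0$ and $\pm\Im w\geq ta^{-1}\sin\theta$. Hence $\vartheta(t)\leq\pi/\ga_2$. Taking $R=X/2$, we get $g(z_m,\zeta)\leq C(\eps/X)^{\ga_2}=C/N$. This proves \eqref{green}.

Let $b_m$ map $\mathcal O$ conformally onto the unit disk with $b_m(z_m)=0$, so that $|b_m|=e^{-g(z_m,\cdot)}$. The function
\[
\Theta(z)=\frac X{(\sqrt X+k_1(z))^2}\prod_{m=1}^Nb_m(z)
\]
satisfies $|\Theta(z)|\leq X/(X+|z|)$ on $\mathcal O$, and $|\Theta|\geq c$ on $\partial\cD$ by \eqref{green}. Given $G\in\mathcal A$, define
\[
F(z)=\sum_{m=1}^N\frac{G(z_m)}{\Theta'(z_m)(z-z_m)}.
\]
Then $\Theta F$ is analytic in $\mathcal O$ and agrees with $G$ at each $z_m$. For $z\in\bigcup_j\Lambda_j$, the residue theorem gives
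\[
F(z)=\frac1{2\pi i}\int_{\partial\cD}\frac{G(\zeta)\,d\zeta}{\Theta(\zeta)(z-\zeta)}.
\]
The set $\partial\cD$ is covered by $O(\ell)$ segments and circular arcs of length $O(X)$, each at distance at least $\de$ from $z$. Since $\log(X/\de)\leq C\log N$, it follows that $|F|\leq C(\log N)^2\|G\|$ on all the half-lines.

Let $\rho_j$ be the jump of $\Theta F/(2\pi i)$ across $\Lambda_j$. By Cauchy's formula, $\Theta F=\sum_jG_j$, where
\[
G_j(z)=\int_{\Lambda_j}\frac{\rho_j(\zeta)\,d\zeta}{\zeta-z},\qquad |\rho_j(\zeta)|\leq C(\log N)^2\|G\|\frac X{X+|\zeta|}.
\]
Consequently, $G_j\in\mathcal A$ and $\|G_j\|\leq C(\log N)^3\|G\|$. Substitute $\zeta=\omega_j+\tau^2$ and use
\[
\frac{2\tau}{\tau^2+k^2}=4\int_0^\infty e^{-2kt}\sin(2\tau t)\,dt.
\]
This shows that $G_j(z)=\int_0^\infty p_j(t)e^{-2k_j(z)t}\,dt$ with
\[
p_j(t)=4\int_0^\infty\rho_j(\omega_j+\tau^2)\sin(2\tau t)\,d\tau.
\]
Moreover, $\|p_j\|_\infty\leq C\sqrt X(\log N)^2\|G\|\leq\|G\|/2$. This settles the case where all $f_j=1$.

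In general, the operator $\mathcal TG=\sum_j(f_j-1)G_j$ on $\mathcal A$ has norm at most $CX^{1/3}(\log N)^4\leq1/2$. Apply the above construction to $\tilde G=(1+\mathcal T)^{-1}G$. At the points $z_m$, we get $\sum_jf_j\tilde G_j=\tilde G+\mathcal T\tilde G=G$, which is \eqref{interp1}.
\end{proof}

\subsection{Potentials on the whole space}

We now replace the Dirichlet boundary by a high potential wall.

\begin{theorem}\label{whole}
Let $d\geq2$, $0<\theta\leq\pi/2$, and $0<\ga_1<\ga_\theta$, and write $\eps=N^{-1/\ga_1}$. There is a constant $C$ such that the following holds for all large $N$ and all $\eta>0$. There exists a bounded, compactly supported $V:\R^d\to\C$ with
\begin{equation}\label{cost}
\dist\bigl(V(x),\Sigma_\theta\bigr)\leq\frac{C(\log N)^4}{(1+|x|)^2}\,\mathbf 1_{\{|x|\leq N^C\}}
\end{equation}
such that $-\Delta+V$ has $N$ distinct eigenvalues within distance $\eta$ of $[-2\eps,-\eps]$.
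\end{theorem}

\begin{proof}
Take $\be$ from Theorem \ref{domain}. The Dirichlet operator $-\Delta+V_\be+\eps$ on $\Omega$ has the eigenvalues $z_m+\eps\in[-2\eps,-\eps]$. Define $R$ by $\mu R^{-2}=\frac12\eps\sin\theta$ and split $V_\be+\eps=U+W$ as follows. Let $W=q-e_{0,1}$ in the tube, $W=-\mu r^{-2}\mathbf 1_{\{r\leq R\}}$ in the cones and their reflections, and $W=0$ elsewhere in $\R^d$. Then $|W|$ is bounded by the right side of \eqref{cost}. The convex cone $\Sigma_\theta$ contains every $\omega_j$ as well as the disk of radius $\eps\sin\theta$ about $\eps$. So $U$ takes its values in $\Sigma_\theta$. Put
\[
U_n=\mathbf 1_{\{|x|<n\}}\bigl(U\mathbf 1_\Omega+n\mathbf 1_{\R^d\setminus\Omega}\bigr).
\]
Each $V=U_n+W$ is bounded, has compact support, and satisfies \eqref{cost}. We show that it has the required eigenvalues when $n$ is large.

For $\Re z<0$, let $R_n(z)=(-\Delta+U_n-z)^{-1}$. Let $R_\infty(z)$ be the resolvent of the Dirichlet operator $-\Delta+U$ on $\Omega$, extended by zero. Suppose $f_n\to f$ weakly in $L^2$ and put $u_n=R_n(z)f_n$. Since $\Re U\geq0$,
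\[
\|\nabla u_n\|^2+|\Re z|\,\|u_n\|^2+n\int_{\{|x|<n\}\setminus\Omega}|u_n|^2\,dx\leq\|f_n\|\,\|u_n\|.
\]
Thus $u_n$ is bounded in $H^1(\R^d)$. Every weak limit point vanishes off $\Omega$ and hence belongs to $H_0^1(\Omega)$. Testing against $C_c^\infty(\Omega)$ identifies it as $R_\infty(z)f$. By Rellich's theorem, $WR_n(z)f_n\to WR_\infty(z)f$ in $L^2$. As $WR_\infty(z)$ is compact, this implies $WR_n(z)\to WR_\infty(z)$ in operator norm. By Vitali's theorem, the convergence is locally uniform in $z$.

The analytic Fredholm family $1+WR_\infty(z)$ is invertible for large negative $z$ and not invertible at the points $z_m+\eps$. Choose disjoint closed disks about these points, contained in the left half-plane and of radius less than $\eta$, on whose boundaries the family is invertible. Suppose that $1+WR_n(z)$ were invertible throughout one of the disks for infinitely many $n$. The inverses would be uniformly bounded on the boundary, and hence at the center by the maximum principle. Then $1+WR_\infty$ would be invertible at the center, a contradiction. So for large $n$, each disk contains an eigenvalue of $-\Delta+U_n+W$.
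\end{proof}

Our main result is now immediate.

\begin{theorem}\label{main}
Let $d\geq2$. If $0<\theta\leq\pi/2$, $\theta<\phi<\pi$, and $0\leq\ga<\ga_\theta$, then there is no constant for which \eqref{sector} holds for all bounded, compactly supported $V$. The same is true of \eqref{FLLS1}, \eqref{FLLS2}, and \eqref{count} for every $0\leq\ga<1$. In particular, \eqref{FLLS1} and \eqref{FLLS2} hold if and only if $\ga\geq1$.
\end{theorem}

\begin{proof}
Choose $\ga_1\in(\ga,\ga_\theta)$ and apply Theorem \ref{whole}. If $\eta$ is small enough, the $N$ eigenvalues satisfy $|\arg\la|\geq\phi$ and $\Re\la<-\eps/2$. So the left side of \eqref{sector} is at least
\[
N(\eps/2)^\ga=2^{-\ga}N^{1-\ga/\ga_1}.
\]
By \eqref{cost}, the integral on the right side is at most a power of $\log N$, also when $\ga=0$. Letting $N\to\infty$ disproves \eqref{sector}.

For $\theta=\pi/2$, we have $\ga_\theta=1$ and $\dist(V,\Sigma_\theta)=(\Re V)_-$. The same potentials therefore disprove \eqref{FLLS1} and \eqref{FLLS2}, as well as \eqref{count} with $\eps/2$ in place of $\eps$. The validity of \eqref{FLLS1} and \eqref{FLLS2} for $\ga\geq1$ is the result of \cite{FLLS}.
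\end{proof}

\begin{remark}
Two cases are not covered by our results. One is the endpoint $\ga=\ga_\theta$ in \eqref{sector} when $\theta<\pi/2$. The other is \eqref{FLLS1} for $d=1$ and $1/2\leq\ga<1$. Our construction needs a growing number of separate ends, and the line has only two.
\end{remark}

\end{document}
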